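\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ints}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rh}[1]{\|#1\|_{\diamond}}
\newcommand{\prob}[1]{\textnormal{\textsc{#1}}}
\newcommand{\tsum}{\prob{3sum}}
\newcommand{\ca}{\prob{CongAvoid}}
\newcommand{\shd}{\prob{SegHausDist}}
\newcommand{\oshd}{\prob{1SideSegHausDist}}
\newcommand{\orig}{\prob{1SideSegHausRigid}}

\title{Translational Min-Hausdorff-Distance between Segment Sets is
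$n^4$-Hard, and Its One-Sided Version is $n^6$-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barequet and Har-Peled proved that minimizing the Hausdorff distance between
two planar segment sets under translation is \tsum-hard. We determine the
exponent of this problem, under a hypothesis on the hardness of satisfiability
with clauses of unbounded width. For sets of $n$ and $m$ segments, the
two-sided distance has complexity $(nm)^{2\pm o(1)}$. The lower bound holds for
the boundaries of two simple polygons, and the upper bound holds even if the
segments cross. The one-sided distance is harder: its complexity is
$(nm^2)^{2\pm o(1)}$. Under rigid motions, the one-sided decision problem has
complexity $(nm^2)^{3\pm o(1)}$. All the bounds hold for every polynomial
relation between $n$ and $m$.
\end{abstract}

\section{Introduction}

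This paper gives matching upper and conditional lower bounds for finding the
translation that minimizes the Euclidean Hausdorff distance between a set $A$
of $n$ segments and a set $B$ of $m$ segments in the plane.

Barequet and Har-Peled~\cite{BH} showed that the one-sided and the two-sided
versions of this problem are \tsum-hard in the sense of Gajentaan and
Overmars~\cite{GO}. This was evidence for a quadratic lower bound until Alman
and Vassilevska Williams~\cite{AV} solved \tsum\ in truly subquadratic time. A
bound of $(nm)^{1-o(1)}$ still follows from the Orthogonal Vectors Hypothesis,
by a theorem of Bringmann and Nusser~\cite{BN} on point sets. We know of no
published superquadratic bound for the planar problem. The best algorithm, due
to Agarwal, Sharir and Toledo~\cite{AST}, takes $O((nm)^2\log^3(nm))$ time and
is designed for polygons, whose edges do not cross. Rucklidge~\cite{Ru} showed
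that the set of good translations can have combinatorial complexity
$\Omega(n^4)$, but an algorithm need not construct that set.

We prove the following bounds. The one-sided distance is measured from $A$
to~$B$.
\begin{center}
\begin{tabular}{lllc}
\hline
Problem & Lower bound & Upper bound & Exponent, $m=n$\\
\hline
Two-sided, translation & $(nm)^{2-\eps}$ & $(nm)^2\polylog(nm)$ & 4\\
One-sided, translation & $(nm^2)^{2-\eps}$ & $(nm^2)^2\polylog(nm)$ & 6\\
One-sided, rigid (decision) & $(nm^2)^{3-\eps}$ & $(nm^2)^{3+\eps}$ & 9\\
\hline
\end{tabular}
\end{center}
Each lower bound follows from either one of two hypotheses, on satisfiability
and on hypercliques. The first lower bound holds for simple polygons, so the
exponent of~\cite{AST} is conditionally optimal. The difference between the
first two rows is caused by crossings. A neighborhood of $m$ crossing segments
can have $\Theta(m^2)$ holes, and in the one-sided problem each of them can
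obstruct each segment of $A$. We show that in the two-sided problem a segment
can reach only $O(m\log m)$ of them.

In related work, K\"unnemann and Nusser~\cite{KN} strengthened the polygon
containment results of~\cite{BH}, which we do not treat here. Angrick
et~al.~\cite{ABGK} compare the one-sided and two-sided distances for point sets
in the $L_\infty$ norm. Fischer~\cite{F1} bases the hardness of covering a box
by strips on detecting long arithmetic progressions. Our reductions also cover
a box by strips in many directions, but the strips are generated implicitly, by
pairs or triples of segments.

Section~\ref{sec:prelim} states the hypotheses. Section~\ref{sec:cong} derives
from them the hardness of avoiding a system of linear congruences. We reduce
that problem to the two-sided distance in Section~\ref{sec:two} and to the
one-sided distance in Section~\ref{sec:one}. Each reduction is followed by a
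matching algorithm. Section~\ref{sec:concl} lists some open questions.

\section{Hard Problems}
\label{sec:prelim}

We use the following two assumptions.

\begin{hypothesis}[CNF]\label{hyp:cnf}
There is no $\eps>0$ for which the satisfiability of CNF formulas with $N$
variables and at most $2^{N/\log^2N}$ clauses, of arbitrary width, can be
decided in $O(2^{(1-\eps)N})$ time.
\end{hypothesis}

\begin{hypothesis}[Weak Hyperclique]\label{hyp:hc}
There is no $\eps>0$ such that, for every $h$ and all sufficiently large $k$, a
$k$-clique in an $h$-uniform hypergraph on $D$ vertices can be detected in
$O(D^{(1-\eps)k})$ time.
\end{hypothesis}

To our knowledge both are open. Hypothesis~\ref{hyp:cnf} is implied by the
corresponding assertion for polynomially many clauses. It is formally stronger
than the version of Cygan et~al.~\cite{Cy}, which puts no bound on the number
of clauses. The recent refutations of the Exponential Time Hypothesis concern
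bounded width; see~\cite{MIT}. The statement in Hypothesis~\ref{hyp:hc} is
considered in~\cite{ABDN}. The new hyperclique algorithms~\cite{ALPPW,F2} do
not contradict it, since their savings depend on~$h$.

\begin{definition}
A problem on two sets, of $n$ and $m$ segments, is \emph{$T(n,m)$-hard} if the
following holds for all constants $\alpha,\eps>0$. An algorithm that solves the
instances with $m=\Theta(n^\alpha)$ in $O(T(n,m)^{1-\eps})$ time would refute
both Hypothesis~\ref{hyp:cnf} and Hypothesis~\ref{hyp:hc}.
\end{definition}

Our reductions are deterministic, run on a word RAM, and produce rational
coordinates of logarithmic bit length. Our algorithms use the customary real
RAM, in which operations on a constant number of polynomials of constant degree
take constant time. Segments are closed and bounded. They may cross, and a
single point counts as a segment.

\section{Avoiding Congruences}
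\label{sec:cong}

Fix $d\in\{2,3\}$. A \emph{congruence} is a triple $C=(a,c,M)$, where
$a\in\Ints^d$ has positive entries and $0\le c<M$ are integers. For
$z\in\Reals^d$ put
\[
   \gap_C(z)=\min_{s\in\Ints}|\ip az-c-Ms|.
\]
An integer point has gap $0$ if $\ip az\equiv c\pmod M$, and gap at least $1$
otherwise. All our reductions start from the following promise problem.

\begin{problem}[$\ca_d$ (Congruence Avoidance)]
Given positive integers $R$ and $W$, and a nonempty list of at most $W$
congruences whose entries are at most $W$, distinguish between two cases:
\begin{itemize}
\item[] \emph{Yes:} some $z\in\{0,\dots,R\}^d$ has $\gap_C(z)\ge1$ for every
$C$ in the list.
\item[] \emph{No:} every $z\in\Reals^d$ has $\gap_C(z)\le1/2$ for some $C$ in
the list.
\end{itemize}
\end{problem}

Increasing $R$ does not change the answer. The next proof combines the residue
encoding of Stockmeyer and Meyer~\cite{SM} with the width reduction of
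Schuler~\cite{Sc}.

\begin{theorem}\label{thm:cong}
If $\ca_d$ can be solved in $R^{d-\eps}W^{O(1)}$ time for some $\eps>0$, then
Hypotheses~\ref{hyp:cnf} and~\ref{hyp:hc} are both false.
\end{theorem}

\begin{proof}
Assume $\eps<1$. Consider a system of $K\ge1$ constraints on $k$ variables with
values in $\{0,\dots,D-1\}$, where each constraint involves at most $h$
variables. Suppose that $[D,2D]$ contains $k$ distinct primes $p_1,\dots,p_k$.
We first construct, in $(kW)^{O(1)}$ time, an equivalent instance of $\ca_d$
with
\begin{equation}\label{eq:RW}
   R=(2D)^{\lceil k/d\rceil},\qquad W=O(KV),\qquad\text{where } V=(2D)^h.
\end{equation}

Divide the variables into $d$ groups of size at most $\lceil k/d\rceil$. An
integer point $z$ assigns to variable $i$, in group $g$, the value
$(z_g\bmod p_i)\bmod D$. By the Chinese remainder theorem, every assignment
arises from a point of $\{0,\dots,R\}^d$.

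Take a constraint, and a choice of residues modulo the primes of its variables
that violates it. There are at most $KV$ such pairs. Let $q_g$ be the product
of the primes involved that belong to group $g$; an empty product is $1$. The
choice of residues amounts to conditions $z_g\equiv e_g\pmod{q_g}$ for
$g=1,\dots,d$. Set
\[
   M=q_1\cdots q_d\le V,\qquad a_g=M/q_g,\qquad
   c=\Bigl(\sum_g a_ge_g\Bigr)\bmod M.
\]
Modulo $q_g$, the coefficient $a_g$ is invertible and the others vanish. So the
$d$ conditions are together equivalent to $\ip az\equiv c\pmod M$. We put
$(a,c,M)$ in the list.

To deal with non-integer points, let $H=2d^2V$. Let $u_1$ be the all-ones
vector, and for $g\ge2$ let $u_g$ be $u_1$ with its $g$th entry changed to $2$.
Add the congruences $(Hu_g,c,H)$ for $1\le g\le d$ and $1\le c<H$. Every
integer point has gap at least $1$ for these, so a satisfiable system gives a
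yes-instance.

Suppose the system is unsatisfiable, and let $z\in\Reals^d$ have gap greater
than $1/2$ for all the added congruences. The integer nearest to $H\ip{u_g}z$
is then a multiple of $H$, so $\ip{u_g}z$ is within $1/(2H)$ of an integer. We
have $z_g=\ip{u_g-u_1}z$ for $g\ge2$, and $z_1=\ip{u_1}z-\sum_{g\ge2}z_g$.
Hence some integer point $z^*$ satisfies $\|z-z^*\|_\infty\le d/H$. Its
assignment violates a constraint, so $\gap_C(z^*)=0$ for a congruence $C$ of
the first kind. Then $\gap_C(z)\le dV\cdot d/H=1/2$, and we have a no-instance.

\emph{Hypercliques.} Use one variable for each vertex of the clique, and
require every $h$ of the values to form a hyperedge. For fixed $h,k$ and large
$D$, the assumed algorithm takes $O(D^{(1-\eps/d)k+O(h)})$ time,
by~\eqref{eq:RW}. This is $O(D^{(1-\eps/(2d))k})$ once $k/h$ is large enough.

\emph{Satisfiability.} Take a formula with $N$ variables and
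$K\le2^{N/\log^2N}$ clauses, and let $h=\lceil N/\log^{3/2}N\rceil$. While some
clause has more than $h$ literals, branch in two ways. Either replace the
clause by its first $h$ literals, or set these literals to false and simplify.
A path in this recursion has at most $K$ steps of the first type and at most
$N/h$ of the second. We obtain at most $(K+N+1)^{N/h}=2^{o(N)}$ formulas of
width at most $h$, and the input is satisfiable exactly when one of them is.

Regard each block of $b=\lceil2\log_2N\rceil$ Boolean variables as one variable
with $D=2^b$ values, so that $k=\lceil N/b\rceil$. For large $N$ there are more
than $N$ primes in $[D,2D]$. Now~\eqref{eq:RW} gives $R=2^{N/d+o(N)}$ and
$W=2^{o(N)}$. The total time is $2^{(1-\eps/d)N+o(N)}$.
\end{proof}

\section{Hausdorff Distance between Segment Sets}
\label{sec:two}

We identify a set of segments with its union, and keep the notation
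of~\cite{BH}.

\begin{definition}
For nonempty compact sets $A,B\subset\Reals^2$, let
\[
   \delta'(A,B)=\max_{p\in A}\min_{q\in B}\|p-q\|,\qquad
   \delta(A,B)=\max\{\delta'(A,B),\delta'(B,A)\},
\]
where the norm is Euclidean. Write $d_H'(A,B)$ and $d_H(A,B)$ for the minima of
$\delta'(A+t,B)$ and $\delta(A+t,B)$ over $t\in\Reals^2$. The closed
$r$-neighborhood of $B$ is denoted by $B^r$.
\end{definition}

\begin{problem}[\shd]
Compute $d_H(A,B)$ for a set $A$ of $n$ segments and a set $B$ of $m$ segments
in the plane.
\end{problem}

In the reduction, $B^r$ has a row of tiny holes, and $A$ has long edges that
run along this row. An edge and a hole together forbid a strip of translations.
As in~\cite{BH,BN}, one set supplies the coarse part of a number and the other
supplies the fine part. Thus about $n+m$ edges produce about $nm$ equally
spaced strips.

\begin{theorem}\label{thm:two}
\shd\ is $(nm)^2$-hard, even if $A$ and $B$ are the boundaries of simple
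polygons and we only ask whether $d_H(A,B)\le r$ for a given $r$.
\end{theorem}

\begin{proof}
Take an instance of $\ca_2$ with $J\le W$ congruences. Let $n,m$ be parameters
with $n$ odd and $nm\ge R$, and increase $R$ to $nm$. We construct polygons
with $O(Wn)$ and $O(W^2m)$ edges. Set
\[
   L=J(8Wm+2),\qquad \kappa=4000WL,\qquad \eta=\kappa R,\qquad r=1000\eta.
\]
A point $z=(x,y)\in[-R,R]^2$ is represented by the translation
$t=(\kappa x,y)$, which ranges over
\[
   T=[-\kappa R,\kappa R]\times[-R,R]\subseteq[-\eta,\eta]^2.
\]
We write $(X,Y)$ for coordinates in the plane of the polygons. For $C=(a,c,M)$
let $\psi_C(X,Y)=a_1X/\kappa+a_2Y$, so that $\psi_C(t)=\ip az$.

\medskip\noindent\emph{The polygon $B$.}
Define $\rh{(X,Y)}=(3|X|+4|Y|)/5$. This norm is at most the Euclidean norm. For
$\ell=0,\dots,L$ we choose a center $h_\ell$ with $X$-coordinate $2r\ell$ and a
number $\rho_\ell\in[0,3/5]$. They determine a rhombic \emph{cell} and a
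\emph{hole},
\[
   K_\ell=\{p:\rh{p-h_\ell}\le r+\rho_\ell\},\qquad
   H_\ell=\{p:\rh{p-h_\ell}<\rho_\ell\}.
\]
If $\ell$ is a multiple of $8Wm+2$, the cell is a \emph{separator}. Its center
is on the $X$-axis and $\rho_\ell=0$, so its hole is empty. The other cells
form $J$ blocks of $8Wm+1$ consecutive cells, one block for each congruence.
Number the cells in the block of $C=(a,c,M)$ by $i=-4Wm,\dots,4Wm$. For the
$i$th cell, fix the height of the center and the size of the hole by
\[
   \psi_C(h_\ell)=Mni,\qquad \rho_\ell=\frac{3}{5a_2}.
\]
Every center satisfies $|Y|\le4W^2R+2rLW/\kappa\le\eta$.

Let $B$ be the boundary of $\bigcup_\ell K_\ell$. Within horizontal distance
$1.5r$ of its center, every vertical section of a cell contains a point of the
$X$-axis in its interior. The remaining tips lie inside the neighboring cells,
except for the two outermost tips, which are symmetric about the axis. So the
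union is the region between a chain above the axis and a chain below it. All
edges have slope $\pm3/4$, and each cell contributes $O(1)$ of them. Thus $B$
bounds a simple polygon with $O(W^2m)$ edges.

\medskip\noindent\emph{The polygon $A$.}
For each $C=(a,c,M)$ and each $k=0,\dots,n-1$, take a segment on the line
\[
   \psi_C=-c-Mk.
\]
Horizontally it extends from $r$ before the first center of the block of $C$ to
$r$ after the last. We call these segments \emph{probes}. They lie in
$|Y|\le Wn+2rLW/\kappa\le\eta$. Join consecutive probes of a block by vertical
edges, alternately on the right and on the left. Since $n$ is odd, this gives a
simple path from the left end of the block to its right end. Join the paths of
consecutive blocks by single edges across the separators. The result is a
simple path $\Pi$ from $X=r$ to $X=2rL-r$.

Take the bounding box of $B$. Move each vertical side inward by $r-\kappa R$
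and each horizontal side inward by $r-R$, and call the resulting rectangle $Z$.
Its $X$-range is $[-2r/3-\eta,\ 2rL+2r/3+\eta]$. Its top and bottom sides are
at distance between $r/4$ and $r/4+3\eta$ from the $X$-axis.

Cut an \emph{opening} in the left side of $\partial Z$, between heights $r/6$
and $r/5$. Connect the lower end of the opening to the start of $\Pi$. Connect
the end of $\Pi$ to $(2rL,r/5)$, and return horizontally to the upper end of
the opening. This closed curve is $A$. It is simple and has $O(Wn)$ edges.

We establish two properties of the construction.

\begin{lemma}\label{lem:box}
$\delta'(B,A+t)\le r$ if and only if $t\in T$.
\end{lemma}

\begin{proof}
Since $A\subset Z$, the inequality requires the four extreme points of $B$ to
be within distance $r$ of $Z+t$. By the definition of $Z$, this forces
$t\in T$.

Conversely, let $t\in T$. The top and bottom vertices of each cell are within
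vertical distance $r$ of $Z+t$, and its other two vertices are within
horizontal distance $r$. The convex set $(Z+t)^r$ therefore contains every
cell. Take $p\in B$ and a nearest point $q$ of $\partial Z+t$. Then
$\|p-q\|\le r$, and $\|p-q\|\le0.26r$ if $p\in Z+t$.

We are done unless $q$ is in the translated opening. In that case $p$ and $q$
have the same height, which is at least $0.16r$. If $p\notin Z+t$, then $p$ is
to the left of $q$ and belongs to $K_0$. Hence
$X(p)\ge-(5-0.64)r/3>-1.46r$, while $X(q)\le-2r/3$. So $\|p-q\|\le0.8r$,
whether or not $p\in Z+t$. The opening has length $r/30$, so its endpoints are
within distance $r$ of $p$.
\end{proof}

\begin{lemma}\label{lem:holes}
Let $t\in T$. A point $p\in Z+t$ is outside $B^r$ if and only if it lies in a
hole.
\end{lemma}

\begin{proof}
If $p\in H_\ell$, the closed disk of radius $r$ around $p$ lies in the interior
of $K_\ell$, and so it misses $B$.

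For the converse, note that a point $q\in\partial K_\ell$ at horizontal
distance at most $0.9r$ from $h_\ell$ belongs to $B$. Indeed, for
$\ell'\ne\ell$,
\[
   \rh{q-h_{\ell'}}\ge\rh{q-h_\ell}+\tfrac35(0.2r)-\tfrac45(2\eta)
   >r+\rho_{\ell'},
\]
so $q$ is in no other cell.

Now let $p$ lie in no hole. Choose $\ell$ so that $p-h_\ell=(\pm u,\pm v)$ with
$0\le u\le r$ and $0\le v\le0.26r$. We treat the case of two plus signs; the
others are symmetric. If $u\le0.4r$, move from $p$ in direction $(3/5,4/5)$ by
the distance $s=r+\rho_\ell-\rh{p-h_\ell}$, which is in $[0,r]$. We arrive on
$\partial K_\ell$, at horizontal offset
\[
   u+0.6s\le0.64u+0.6(r+\rho_\ell)<0.9r
\]
from $h_\ell$, and hence on $B$. If $u>0.4r$, use the point
$h_\ell+(0.9r,\ 0.575r+1.25\rho_\ell)$ of $B$. Its distance from $p$ is at most
$r\sqrt{0.5^2+0.58^2}<r$.
\end{proof}

By the two lemmas, $\delta(A+t,B)\le r$ exactly when $t\in T$ and $A+t$ meets
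no hole. Let $t\in T$ represent $z$. An edge of $A$ that is not a probe either
has $|Y|\ge r/5$ throughout, or stays at horizontal distance at least $r$ from
the center of every nonempty hole. So its translate meets no hole. A translated
probe spans the holes of its own block horizontally and reaches no others.

Consider probe $k$ and hole $i$ of $C=(a,c,M)$. The vertical distance from the
center of the hole to the translated probe is
\[
   |\ip az-c-M(ni+k)|/a_2.
\]
The slope of the probe is less than $3/4$ in absolute value. So it meets the
hole exactly when this distance is less than the vertical half-diagonal
$3/(4a_2)$. The numbers $ni+k$ include all the integers in $[-4WR,4WR]$, while
$|\ip az-c|\le3WR$. We conclude that
\[
   \delta(A+t,B)\le r\quad\Longleftrightarrow\quad
   t\in T\ \text{ and }\ \gap_C(z)\ge3/4\ \text{ for all }C.
\]
Thus $d_H(A,B)\le r$ holds for yes-instances and fails for no-instances.

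Finally, fix $\alpha>0$ and choose the parameters with $m=\Theta(n^\alpha)$ and
$nm=\Theta(R)$. The construction takes $(n+m)W^{O(1)}$ time. Subdividing edges
restores the required relation between the two sizes, at the cost of a factor
$W^{O(1)}$. An algorithm with a polynomial saving over $(nm)^2$ would thus
solve $\ca_2$ in $R^{2-\eps}W^{O(1)}$ time for some $\eps>0$, and
Theorem~\ref{thm:cong} applies.
\end{proof}

For polygons, Theorem~\ref{thm:two} matches the algorithm of~\cite{AST}. When
the segments of $B$ cross, $B^r$ can have quadratic complexity, and a further
argument is needed. We show that only a near-linear part of $B^r$ lies in any
narrow strip. The method of charging vertices to envelopes in a few directions
is borrowed from Agarwal and Sharir~\cite{AS}. Call a set \emph{elementary} if
it is semi-algebraic of constant description complexity.

\begin{lemma}\label{lem:strip}
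Let $B$ be a set of $m\ge2$ segments, let $r>0$, and let
$F=\Reals^2\setminus B^r$. For any closed strip $S$ of width $3r$, the set
$F\cap S$ can be partitioned into $O(m\log m)$ elementary sets in
$O(m^2\log m)$ time.
\end{lemma}

\begin{proof}
Assume $S$ is horizontal. The $r$-neighborhood of one segment is a
\emph{racetrack}. Let $\Gamma$ be the set of $O(m)$ lines and circles that
carry the boundaries of the racetracks. A point $v\in\partial F$ is a
\emph{corner} if there is no neighborhood of $v$ in which $\partial F$ is
contained in a single curve of $\Gamma$. We claim that $S$ contains
$O(m\log m)$ corners.

Fix three unoriented directions, $60^\circ$ apart. Choose them so that each
makes an angle of at least $25^\circ$ with the horizontal and none is parallel
to a segment of $B$. Fix also $O(1)$ horizontal lines, $r/3$ apart, throughout
the $r$-neighborhood of $S$. Let $\lambda$ be one of these lines and $e$ one of
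the six oriented directions. For $p\in\lambda\cap B^r$, take the farthest point
on the ray from $p$ in direction $e$ that lies in a common racetrack with $p$.
These points form the \emph{envelope} of $(\lambda,e)$.

In coordinates along $\lambda$ and $e$, this is the upper envelope of $O(m)$
arcs. After overlapping arcs of the same curve are merged, any two of them meet
at most twice. The pieces of such an envelope form a Davenport--Schinzel
sequence of order $4$, so there are $O(m2^{\alpha(m)})=O(m\log m)$ of
them~\cite{SA}, where $\alpha(\cdot)$ is the inverse Ackermann function.

Let $v\in S$ be a corner. There are distinct curves $\gamma,\gamma'\in\Gamma$,
each containing a sequence of points of $\partial F\setminus\{v\}$ that tends
to $v$. Passing to subsequences, we may assume that they lie on the boundaries
of fixed racetracks $K$ and $K'$, respectively. A line makes an angle smaller
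than $30^\circ$ with at most one of our three directions. So one direction
makes an angle of at least $30^\circ$ with the tangents of both $K$ and $K'$
at $v$. Assign $v$ to that direction.

Let $q\in\partial F\cap\partial K$ be equal or close to $v$. Then $K$ contains
a disk of radius $r$ with $q$ on its boundary. The chord of this disk from $q$
in the assigned direction has length at least $0.9r$, so its vertical extent
exceeds $r/3$. Its relative interior therefore meets one of the lines
$\lambda$, at a point $p$. No racetrack containing $p$ extends past $q$ on the
ray from $p$ through $q$. Otherwise $q$ would be interior to that racetrack,
since the ray is not parallel to its straight sides, and this would contradict
$q\in\partial F$. Hence $q$ lies on an envelope of the assigned direction. The
same holds for $K'$.

Now fix a direction, and draw a line in that direction through every breakpoint
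of its $O(1)$ envelopes. This gives $O(m\log m)$ lines and open slabs. Each
line contains $O(1)$ envelope points, and hence $O(1)$ assigned corners. Within
a slab, each envelope is empty or follows one curve of $\Gamma$. If an assigned
corner $v$ is in the slab, then $\gamma$ and $\gamma'$ each share infinitely
many points with an envelope there. So both are among these $O(1)$ curves, and
$v$ is one of their $O(1)$ intersection points. The claim follows.

Near a point of $\partial F$ that is not a corner, $\partial F$ coincides with
a curve of $\Gamma$. Indeed, $F$ is open and $B^r$ is the closure of its
interior, so locally one side of the curve lies in $F$ and the other in $B^r$.
Thus $\partial F\cap S$ is a plane graph. As its vertices we take the corners,
together with those isolated intersections of curves of $\Gamma$ with
$\partial S$, and those leftmost and rightmost points of circles, that lie on
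it. Only $O(1)$ edges can join two given vertices, so the graph has
$O(m\log m)$ edges. Its vertical decomposition within $S$ gives the partition.
To compute it, sweep the arrangement of $\Gamma$ and $\partial S$, mark the
faces in $F$, extract the graph, and decompose.
\end{proof}

\begin{theorem}\label{thm:twoalg}
\shd\ can be solved in $(nm)^2\polylog(nm)$ time for arbitrary sets of
segments.
\end{theorem}

\begin{proof}
We first decide whether $d_H(A,B)\le r$ for a given $r>0$. Let $t_0$ align the
lower left corners of the two bounding boxes. As observed by Alt, Behrends and
Bl\"omer~\cite{ABB}, these corners stay close in any good match: every $t$ with
$\delta(A+t,B)\le r$ lies in $T=t_0+[-r,r]^2$.

For a segment $s\in A$, the set $s+T$ lies in a strip of width $3r$. Apply
Lemma~\ref{lem:strip} to that strip. Each part $\tau$ gives an elementary
\emph{obstacle} $\{t:(s+t)\cap\tau\ne\emptyset\}$. Do the same with $A$ and $B$
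exchanged and $t$ negated, and add the complement of $T$ as one more obstacle.
We obtain $Q=O(nm\log(nm))$ obstacles in $O(nm(n+m)\log(nm))$ time. The answer
is yes exactly when they do not cover the plane. To test this, construct the
arrangement of their defining curves. Then traverse its faces, edges and
vertices, maintaining the number of obstacles that contain the current one.
This takes $O(Q^2\log Q)$ time.

The optimum is found by parametric search~\cite{Me}, as in~\cite{AST}. Each
arrangement above is determined by independent constant-size tests on pairs of
curves, followed by one sort of the abscissae of its vertices and critical
points. The rest of the work is combinatorial. With a sorting network, all the
tests that depend on $r$ fall into polylogarithmically many batches, and each
test changes its outcome at $O(1)$ values of $r$. Resolve each batch by a
binary search among these values, using the decision procedure. We end with an
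interval that contains the optimum and in whose interior the answer is
constant. The optimum is its left endpoint if that answer is yes, and its right
endpoint otherwise.
\end{proof}

\section{One-Sided Hausdorff Distance}
\label{sec:one}

We now consider the following two problems, for a set $A$ of $n$ segments and a
set $B$ of $m$ segments in the plane.

\begin{problem}[\oshd]
Compute $d_H'(A,B)$.
\end{problem}

\begin{problem}[\orig]
Given $r>0$, is there a rigid motion $\mu$ (a rotation followed by a
translation) with $\delta'(\mu(A),B)\le r$?
\end{problem}

Here the translation is no longer confined to a region of diameter $O(r)$, so a
probe can sweep across a whole grid of holes. Each forbidden strip is then
determined by three segments, one from $A$ and two from $B$.

\begin{theorem}\label{thm:one}
\oshd\ is $(nm^2)^2$-hard, and \orig\ is $(nm^2)^3$-hard. Both statements hold
even if the segments of $A$ are pairwise disjoint and those of $B$ are
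axis-parallel.
\end{theorem}

\begin{proof}
We reduce from $\ca_d$, with $d=2$ for translations and $d=3$ for rigid
motions. Let $n,m\ge2$ be parameters with $nm^2\ge R$, and increase $R$ to
$nm^2$. Set
\[
   r=\frac{nm}{4W},\qquad \Delta=9WR,\qquad E=W^2\Delta.
\]
We begin with a gadget for one congruence in two variables. It tolerates small
errors, which will arise from the rotation.

\begin{lemma}\label{lem:grid}
Let $C=((a_1,a_2),c,M)$ have entries at most $W$. There are a set $A_C$ of $n$
disjoint segments in $[-7E,7E]^2$ and a set $B_C$ of $O(W^4m)$ axis-parallel
segments, with $B_C^r\subseteq[-10E,10E]^2$, that have the following property.
Let $\|t\|_\infty\le\Delta$, and let $\mu$ be a map with
$\|\mu(p)-p-t\|_\infty\le1/(10W)$ for all $p\in A_C$. Then:
\begin{enumerate}
\item[(i)] if $\gap_C(t)\ge1$, then $\mu(A_C)\subseteq B_C^r$;
\item[(ii)] if $\gap_C(t)\le1/2$, then $\mu(A_C)$ has a point in
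$[-9E,9E]^2\setminus B_C^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
   \varphi(x,y)=a_1x+a_2y,\qquad
   \sigma_1=\frac{Mn(m+1)}{a_1},\qquad
   \sigma_2=\frac{Mnm}{a_2},\qquad
   \rho=\frac{3}{4(a_1+a_2)}.
\]
The \emph{holes} are the open axis-parallel squares of half-side $\rho$ around
the points $h_{ij}=(i\sigma_1,j\sigma_2)$, for $i,j\in\Ints$. We have
$\varphi(h_{ij})=Mn(i(m+1)+jm)$.

Since $nm\ge4$, each interval $[i\sigma_1+\rho,(i+1)\sigma_1-\rho]$ has length
at least $nm/(2a_1)\ge2r$. Write it as a union of as few closed intervals of
length $2r$ as possible. For each of these that meets $[-9E,9E]$, place a
vertical segment with $y$-range $[-9E,9E]$ at its midpoint. Place horizontal
segments in the same way, using $\sigma_2$. These $O(E/r)=O(W^4m)$ segments
form $B_C$. Within $[-9E,9E]^2$, the complement of $B_C^r$ is exactly the union
of the holes.

The set $A_C$ consists of the lines $\varphi=-c-Mk$, for $0\le k<n$, clipped to
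$[-7E,7E]^2$. Its image under $\mu$ lies in $[-9E,9E]^2$.

For (i), take $p$ on the $k$th segment. Then $\varphi(\mu(p))$ differs from
$\varphi(t)-c-Mk$ by at most $1/5$, so it is at distance at least $4/5$ from
$M\Ints$. On a hole, $\varphi$ is within $3/4$ of $M\Ints$. Thus $\mu(p)$ is in
no hole.

For (ii), write $\varphi(t)-c=Ms+\xi$ with $s\in\Ints$ and $|\xi|\le1/2$. Then
$|s|\le4W\Delta$. Define
\[
   k=s\bmod n,\qquad s'=\lfloor s/n\rfloor,\qquad
   i=s'\bmod m,\qquad j=\lfloor s'/m\rfloor-i.
\]
We get $i(m+1)+jm=s'$, and so $\varphi(h_{ij})=M(s-k)$. Also $0\le i<m$ and
$|j|\le5W\Delta/(nm)$, which give $\|h_{ij}\|_\infty\le5E$. The point
\[
   p=h_{ij}+\frac{\xi}{a_1+a_2}(1,1)-t
\]
satisfies $\varphi(p)=-c-Mk$ and $\|p\|_\infty\le7E$, so $p\in A_C$. Finally,
\[
   \|\mu(p)-h_{ij}\|_\infty\le\frac{1/2+1/5}{a_1+a_2}<\rho,
\]
so $\mu(p)$ is in a hole.
\end{proof}

We assemble the gadgets as follows. Let $\Lambda=1400W^2ER$ and $D=4W\Lambda$.
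If $d=2$, put $a_3=0$ in every congruence. For the $j$th congruence $(a,c,M)$,
build the gadget of $((a_1,a_2),c,M)$ and shift both of its sets by
\[
   (30Ej,\ -\Lambda a_3/a_1).
\]
The shifted squares $[-10E,10E]^2$ are disjoint and lie within distance $D/2$
of the origin. Add to $A$ the two \emph{anchor} points $(\pm D,0)$. Around each
anchor, fill the square of half-side $5WR$ with $O(W^2m)$ horizontal segments
of $B$. Their $r$-neighborhood should contain that square, and it lies in the
concentric square of half-side $6WR$, which we call the \emph{pad} of the
anchor. In total $A$ has $O(Wn)$ segments and $B$ has $O(W^5m)$.

Let $\mu$ be the rotation by $\theta$ about the origin, followed by the
translation $(x,y)$. Put $w=\Lambda\theta$. The motion represents $z=(x,y,w)$
if $d=3$. If $d=2$, then $\theta=0$ and it represents $z=(x,y)$. Call $\mu$
\emph{small} if $|x|,|y|\le6WR$ and $|w|\le3R$.

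A small motion acts on each gadget almost as a translation. To see this, write
$p^\perp=(-p_y,p_x)$. The rotation moves $p$ by $\theta p^\perp$, up to an
error of $\theta^2\|p\|$. If $p\in A$ is in the gadget of $(a,c,M)$, then
$\|p\|\le2W\Lambda$, and $p^\perp$ is within $40WE$ of $(\Lambda a_3/a_1,0)$.
With $t=(x+wa_3/a_1,\ y)$, we get
\[
   \|\mu(p)-p-t\|\le\frac{120WER+18WR^2}{\Lambda}\le\frac1{10W}.
\]
Moreover, $\|t\|_\infty\le\Delta$ and $a_1t_1+a_2t_2=\ip az$. So
Lemma~\ref{lem:grid} applies, and the gap it refers to is the gap of $z$ for
the original congruence.

In a yes-instance, take the motion that represents a solution
$z\in\{0,\dots,R\}^d$. It is small, and it moves each anchor by at most
$R+RD/\Lambda\le5WR$ in each coordinate. By Lemma~\ref{lem:grid}(i),
$\mu(A)\subseteq B^r$.

Conversely, suppose $\mu(A)\subseteq B^r$. The images of the anchors are at
distance $2D$, which is possible only if they lie in different pads. Assume
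first that each is in its own pad. Their midpoint is $(x,y)$, so
$|x|,|y|\le6WR$. Also $|\theta|\le\pi/2$ and $2D|\sin\theta|\le12WR$, which
give $|w|\le3R$. Hence $\mu$ is small. By Lemma~\ref{lem:grid}(ii), all the
gaps of $z$ exceed $1/2$, so this is not a no-instance.

It remains to exclude an exchange of the pads. A translation cannot exchange
them, so let $d=3$. Then $a_3\ge1$ in every congruence, and every gadget point
of $A$ has height at most $-\Lambda/W+7E$. If $\mu$ exchanges the pads, then
$p\mapsto-\mu(p)$ does not, so it is small by the preceding argument. It
follows that $\mu$ sends the gadget points to height at least $\Lambda/W-9E$.
But no point of $B^r$ is higher than $6WR$, a contradiction.

As before, choose $m=\Theta(n^\alpha)$ with $nm^2=\Theta(R)$. To restore the
relation between the sizes, subdivide segments of $B$, or add to $A$ points
that lie between the anchors and within distance $1$ of one of them. In a
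yes-instance such points remain in the filled squares: their displacement obeys
the same vertical bound as that of the anchors, and is at most $R+1$
horizontally. A polynomial saving over $(nm^2)^d$ would now solve $\ca_d$ in
$R^{d-\eps}W^{O(1)}$ time for some $\eps>0$, and Theorem~\ref{thm:cong}
applies.
\end{proof}

The construction also has an unconditional consequence. Take $d=2$ and use only
the congruences $(Hu_g,c,H)$ from the proof of Theorem~\ref{thm:cong}, with
$H=8$. Then $W=O(1)$. Every point of $\{0,\dots,R\}^2$ is a feasible
translation, and every feasible translation is within $1/4$ of an integer point
in each coordinate. So the set $\{t:\delta'(A+t,B)\le r\}$ can have
$\Omega(n^2m^4)$ connected components.

Standard tools show that neither exponent in Theorem~\ref{thm:one} can be
raised.

\begin{theorem}
\oshd\ can be solved in $(nm^2)^2\polylog(nm)$ time. For every $\eps>0$, \orig\
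can be solved in $O((nm^2)^{3+\eps})$ time.
\end{theorem}

\begin{proof}
The vertical decomposition of the arrangement of the racetrack boundaries
partitions $\Reals^2\setminus B^r$ into $O(m^2)$ elementary sets. For each such
set $\tau$ and each $s\in A$, the motions that make $s$ meet $\tau$ form an
elementary obstacle. We must decide whether these $Q=O(nm^2)$ obstacles cover
the space of motions. For translations, the covering test and the parametric
search are those of Theorem~\ref{thm:twoalg}.

For rigid motions, use the coordinates $(x,y,\tan(\theta/2))$, and treat
$\theta=\pi$ separately. We apply the cutting theorem for surfaces in three
dimensions~\cite{CEGS,AM}. It states the following, for every $\eps'>0$ and
every sufficiently large constant $b$. Given $Q$ polynomials of bounded degree,
one can partition $\Reals^3$, in $O(Q)$ time, into at most $b^{3+\eps'}$
elementary cells, so that on each cell all but $Q/b$ of the polynomials have
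constant sign.

Apply this to the polynomials that define the obstacles. For each cell, record
the constant signs and recurse on the other polynomials. Once all the signs of
an obstacle are known, abandon the branch if they place it inside the obstacle,
and drop the obstacle otherwise. At a leaf, $O(1)$ obstacles remain. Test in
polylogarithmic time whether they cover the intersection of the $O(\log Q)$
cells on the path to the leaf. With $\eps'<\eps$, the total time is
$O(Q^{3+\eps})$.
\end{proof}

\section{Conclusions}
\label{sec:concl}

Under either of our hypotheses, matching two sets of $n$ segments by a
translation has exponent $4$ for the Hausdorff distance and exponent $6$ for
its one-sided version. The one-sided decision problem under rigid motions has
exponent $9$. Several questions remain.

\begin{itemize}
\item Do the same bounds follow from the Orthogonal Vectors Hypothesis, or from
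the hardness of CNF satisfiability with no bound on the number of clauses? Our
encoding reads the variables in blocks of logarithmic size, and this is what
limits the number of clauses.

\item What is the exponent of the two-sided distance under rigid motions when
segments may cross? For non-crossing segments it is at most $6$~\cite{CGH}.

\item How does the complexity of the one-sided problem depend on the number of
crossings in~$B$?
\end{itemize}

\end{document}
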